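\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\rf}[1]{\mathord{\backslash}#1}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\rfr}{\mathsf{ref}}
\newcommand{\MA}{\mathtt{MA}}
\newcommand{\Lreg}{\mathit{Left}}
\newcommand{\Rreg}{\mathit{Right}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\pw}{\mathit{pw}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\poly}{\mathrm{poly}}

\title{Optimal Matching of Regular Patterns with Backreferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The cost of matching regular expressions with $k$ \emph{backreference} variables has been known only up to a factor of the text length $n$. The standard algorithm takes time $O(mn^{2k+1})$ on a regex of length $m$, while conditional lower bounds stop at $n^{2k}$. We close this gap by an algorithm that runs in time $O(m^2n^{2k})$ for every fixed $k$. We also show that, under the Combinatorial Clique Hypothesis, the better of the two algorithms is optimal among combinatorial ones for every polynomial relation between $m$ and $n$. Fast matrix multiplication lowers the dependence on $m$ further. The algorithm's handling of captured words resembles the shared registers and postponed updates of counting-set automata.
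\end{abstract}

\section{Introduction}

The worst-case cost of matching regular expressions with \emph{backreferences} has not been determined, although the problem goes back at least to Aho's survey of 1990~\cite{aho}. For a regex of length $m$ with $k$ variables and a text of length $n$, the best general algorithm takes time $O(mn^{2k+1})$, and the known conditional lower bounds exclude only exponents of $n$ below $2k$~\cite{nnt,ku}. The gap exists already for one variable, where it is the difference between cubic and quadratic time. We show that {\bf every regex with $k$ variables can be matched in time $O(m^2n^{2k})$}, and that, under the hypotheses stated below, {\bf this is optimal}.

The question matters in practice too. A \emph{group} $(S)_x$ stores the word matched by $S$ in the variable $x$, and a \emph{reference} $\rf x$ matches that word again. The standard matchers of Java, Python, and JavaScript offer this feature and implement it by backtracking, which exposes applications to denial-of-service attacks~\cite{liu,ku}. The automata-based matcher RE2 leaves the feature out. Among the regexes with backreferences from npm and PyPI examined in~\cite{nt}, about 57\,\% have one group and one reference, both at the top level. The others call for more general algorithms.

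\paragraph{Matching algorithms and complexity.}
Matching is NP-complete when the number of variables is unbounded~\cite{aho}, so one fixes $k$. The standard algorithm compiles the regex to a \emph{memory automaton}~\cite{schmid16} and searches its configurations. A configuration consists of one of $O(m)$ states, one of $O(n^2)$ values for each variable, and one of $n+1$ text positions. This gives the bound $O(mn^{2k+1})$~\cite{schmid24,davis,nt}.

Faster algorithms exist for restricted regexes. Nogami and Terauchi~\cite{nt} obtain $O(m^2n^2)$ for the form $S_0(S)_xS_1\rf x\,S_2$. Uezato~\cite{uezato} extends quadratic time to any number of top-level references to one group. Bille, G{\o}rtz, and Jessen~\cite{bgj} handle concatenations of such regexes with $r$ references in time $O(n^2m+n^2r\log n)$. These algorithms do not allow groups or references under a union or a star, nor two variables in use at once. Kumabe and Uezato~\cite{ku} obtain $O(n\log^2n)$ for a fixed regex whose runs execute at most one reference.

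On the side of hardness, Nogami, Nakamura, and Terauchi~\cite{nnt} rule out time $\poly(m)\,n^{2k-\delta}$ for $k$ groups, for all $\delta>0$, under the $2k$-Orthogonal Vectors Conjecture. Kumabe and Uezato~\cite{ku} independently prove the exponent $2k$ as a lower bound for fixed regexes in an extended syntax, where a variable may be referenced inside its own group.

\paragraph{Our contribution.}
For every fixed $k\geq1$, we
{\bf\begin{enumerate}
\item give a deterministic matching algorithm with running time $O(m^2n^{2k})$, which meets the lower bound of~\cite{nnt}, and
\item prove that $m\cdot\min(m,n)\cdot n^{2k}$ is the complexity of combinatorial matching, up to subpolynomial factors, under the Combinatorial Clique Hypothesis.
\end{enumerate}}
The algorithm allows nested groups, references inside groups of other variables, and both under unions and stars. With fast matrix multiplication it runs in time $O(m^{1.372}n^{2k}+m^{2.372}n\log n)$. On a random text its expected time is $O(m^2(n\log n)^k)$. We exclude references to a variable inside its own group, as is standard~\cite{fs}. We show that for $k\geq2$ this restriction is necessary for a combinatorial algorithm, under the same hypothesis.

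Our starting point is the technique by which Hol\'ik, S\'i\v{c}, Turo\v{n}ov\'a, and Vojnar~\cite{hstv} match bounded repetition independently of the counter bounds. Their matcher stores a counter value in a register \emph{shared} by the states that hold it, and it \emph{postpones} increments to preserve the sharing. All values of a register are updated at once through a common \emph{offset}, as in~\cite{oopsla}. The remaining work on individual values is paid from a global budget of increments.

{\bf In our algorithm, counter values loosely correspond to tuples of captured words, offsets to Boolean matrices, and the budget of increments to a budget of occurrences.} The obstacle is that a variable can be overwritten anywhere in the text, so every position appears to matter to every tuple. We remove it by letting the automaton guess the last use of each value and release the variable there. A tuple with all $k$ variables in use is then affected by nothing but ordinary letters, except where one of its own words starts or ends. The occurrences of all distinct words together are just the $O(n^2)$ intervals of the text. Hence only $O(n^{2k})$ pairs of a tuple and a position need individual attention.

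\paragraph{Related work.}
Closest to our algorithm are~\cite{uezato,bgj}. For one variable and top-level references, they already move between the occurrences of a candidate word using precomputed automaton transitions and sum the cost over all candidates. Transition relations of text segments are also used in~\cite{nt}. What we add is the release of variables and a single sweep over all tuples, which together handle arbitrary regexes and arbitrary $k$. We do not improve the bounds of~\cite{bgj,ku} on their subclasses. Splitting an interval at a dyadic point is a standard method for range products~\cite{as} and appears in~\cite{bgj}. Schmid~\cite{schmid24} uses a static notion of active variables to reduce the number of memories. The exponent $2k$ was known for patterns with $k$ repeated variables and no regular operators~\cite{fmms}. Sets of values are manipulated in bulk also by register set automata~\cite{rsa}, which target references to single letters, and by monitors of one-clock timed automata~\cite{grez}. Our lower bound extracts two independent choices from each variable, as the exponent $2k$ in~\cite{nnt,ku} does, and follows the usual pattern of reductions from cliques~\cite{abv,bgl}.

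\section{Preliminaries}

We fix a finite alphabet $\Sigma$ and a set $X$ of $k\geq1$ \emph{variables}. Constants hidden in $O(\cdot)$ may depend on both. The model of computation is the word RAM with words of logarithmic size.

The \emph{text} is a word $w=a_1\cdots a_n$ with $n\geq2$. Its \emph{positions} are $0,\ldots,n$, and $w[s,t]=a_{s+1}\cdots a_t$ for $s\leq t$. If $w[s,t]=u$, then $u$ has an \emph{occurrence} that \emph{starts} at $s$ and \emph{ends} at $t$. A \emph{repeat} is a word with at least two occurrences. The empty word $\epsilon$ is a repeat, and so is every prefix of a repeat. We write $D$ for the set of repeats and
\[
\rho=\bigl|\{(s,t)\mid 0\leq s\leq t\leq n,\ w[s,t]\in D\}\bigr|
\]
for the total number of their occurrences. Then $|D|\leq\rho$ and $n+1\leq\rho\leq(n+1)^2$.

\emph{Regexes} are given by the grammar
\[
R::=\epsilon\ \mid\ a\ \mid\ RR\ \mid\ (R|R)\ \mid\ R^*\ \mid\ (R)_x\ \mid\ \rf x
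\qquad(a\in\Sigma,\ x\in X).
\]
As in~\cite{fs}, the body $S$ of a group $(S)_x$ contains neither $\rf x$ nor a group of $x$. Several groups may otherwise use the same variable. A regex with $k$ numbered groups is the special case of one group per variable. We write $m$ for the length of $R$. The \emph{matching problem} is to decide whether $w$ belongs to the language $L(R)$, defined in the next section.

We identify a subset $S$ of a finite set $Q$ with a Boolean row vector. For a Boolean $Q\times Q$ matrix $M$, the product $S\cdot M$ is thus the image of $S$ under the relation $M$.

\section{Memory Automata}
\label{sec:ma}

We give the semantics of regexes through a variant of the memory automata of Schmid~\cite{schmid16}. The automaton $\MA(R)=(Q,\Delta,q_0,q_f)$ is built by Thompson's construction~\cite{thompson} with two additions. A reference $\rf x$ becomes a transition labelled $\rfr(x)$. For a group $(S)_x$, a transition labelled $\opn(x)$ leads from a new initial state into the automaton of $S$, and one labelled $\cls(x)$ leads out of it to a new final state. We need two properties.
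\begin{enumerate}
\item $\MA(R)$ has $O(m)$ states and transitions and is built in time $O(m)$.
\item On every path from $q_0$, the labels $\opn(x)$ and $\cls(x)$ alternate, starting with $\opn(x)$. No $\rfr(x)$ appears while the most recent of them is $\opn(x)$.
\end{enumerate}
The second holds because the body of a group of $x$ is entered only by $\opn(x)$, is left only by $\cls(x)$, and does not mention $x$.

\begin{definition}[Runs]
A \emph{memory} $\nu$ assigns to each variable a word, a position, or $\bot$. A \emph{configuration} $(q,\nu,t)$ consists of a state, a memory, and a position. A transition from $q$ to $q'$ with label $\lambda$ yields a \emph{step} from $(q,\nu,t)$ to
\[
\begin{array}{ll}
(q',\nu,t) & \text{if }\lambda=\epsilon,\\
(q',\nu,t+1) & \text{if }t<n\text{ and }\lambda=a_{t+1},\\
(q',\nu[x\mapsto t],t) & \text{if }\lambda=\opn(x),\\
(q',\nu[x\mapsto w[s,t]],t)\quad & \text{if }\lambda=\cls(x)\text{ and }\nu(x)\text{ is a position }s,\\
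(q',\nu,t+|u|) & \text{if }\lambda=\rfr(x)\text{ and }\nu(x)\text{ is a word }u\text{ starting at }t.
\end{array}
\]
We have $w\in L(R)$ iff a sequence of steps leads from $(q_0,\nu_0,0)$ to some $(q_f,\nu,n)$.
\end{definition}

There are two conventions for the initial memory $\nu_0$. If it maps every variable to $\epsilon$, a reference to an unset variable matches the empty word. If it maps every variable to $\bot$, such a reference fails. Our results hold for both.

\section{Early Release of Variables}
\label{sec:lean}

In this section, we restrict the runs so that a memory meets few positions at which its contents matter. Consider $(\Sigma^*(\Sigma^*)_x\Sigma^*\rf x)^*$. After one iteration, $x$ may hold any of up to $\Theta(n^2)$ words, and each of them may be overwritten at up to $\Theta(n)$ positions. All that work concerns values that are never read again. We therefore let a run keep a value only if it intends to read it. Such a value is a repeat, since it is captured in one place and read in another.

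A pair $(\mu,t)$ of a memory and a position is \emph{admissible} if every $\mu(x)$ is $\bot$, a repeat, or a position $s\leq t$ such that $w[s,t]$ is a repeat. A configuration $(q,\mu,t)$ is \emph{at} the pair $(\mu,t)$.

\begin{definition}[Lean runs]
\emph{Lean steps} connect configurations at admissible pairs. For $\epsilon$ and letters, they are the ordinary steps. The other transitions act on $(q,\mu,t)$ as follows.
\begin{itemize}
\item $\opn(x)$ requires $\mu(x)=\bot$. It either sets $x$ to $t$ or leaves it $\bot$.
\item $\cls(x)$ requires that $\mu(x)$ is not a word. It sets $x$ to $w[s,t]$ if $\mu(x)$ is a position $s$, and otherwise leaves it $\bot$.
\item $\rfr(x)$ requires that $\mu(x)$ is a word $u$ starting at $t$, and it moves to position $t+|u|$. It either keeps $x$ or \emph{releases} it by setting it to $\bot$.
\end{itemize}
A \emph{lean run} is a sequence of lean steps from an \emph{initial} configuration $(q_0,\mu,0)$, where $\mu(x)\in\{\bot,\nu_0(x)\}$ for all $x$. Configurations on lean runs are \emph{reachable}.
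\end{definition}

Let $\mu_\bot$ map all variables to $\bot$. The following lemma is proved in Appendix~\ref{app:lean}.

\begin{lemma}
\label{lem:lean}
$w\in L(R)$ if and only if $(q_f,\mu_\bot,n)$ is reachable.
\end{lemma}

Call a memory \emph{full} if it assigns a word to every variable. Lean steps can neither open nor close a group in a full memory. They can follow a reference only where one of the stored words starts. This motivates the next definition.

\begin{definition}[Events]
An admissible pair $(\mu,t)$ is an \emph{event} if $\mu$ is not full, or if an occurrence of some $\mu(x)$ starts or ends at $t$.
\end{definition}

\begin{lemma}
\label{lem:events}
\emph{(a)} There are $O(\rho^k)$ events.
\emph{(b)} Initial configurations are at events, and so are both ends of every lean step labelled $\opn(x)$, $\cls(x)$, or $\rfr(x)$.
\end{lemma}
\begin{proof}
(a) In an event $(\mu,t)$, there is a variable $x$ for which $(\mu(x),t)$ has one of three forms. It is $(\bot,t)$, with $n+1\leq\rho$ possibilities. Or it is a pair of positions $(s,t)$ with $w[s,t]\in D$, with $\rho$ possibilities. Or it is a repeat together with a start or an end of one of its occurrences, with at most $2\rho$ possibilities. Each other variable has at most $1+(n+1)+|D|\leq3\rho$ values. The number of events is thus at most $k\cdot4\rho\cdot(3\rho)^{k-1}$.

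(b) An initial memory is not full, or it holds $\epsilon$, which starts at $0$. Both ends of an $\opn(x)$-step and the source of a $\cls(x)$-step have memories that are not full. At the source of a $\rfr(x)$-step, the value of $x$ starts at the current position. At the target of a $\cls(x)$-step or a $\rfr(x)$-step, $x$ is $\bot$ or holds a word that ends at the current position. \qed
\end{proof}

\section{Fast Simulation of Memory Automata}
\label{sec:sim}

We now compute all reachable configurations at events without visiting the others. Between two consecutive events of a full memory, the automaton behaves as an ordinary NFA, and it does so in the same way for all memories. We store such a memory once, together with the set of states that \emph{share} it, and \emph{postpone} the letters until its next event.

\paragraph{Indexing the text.}
We first compute the sorted list of starts of every repeat. The list of $\epsilon$ is $0,\ldots,n$. Given the list of a repeat $u$, we distribute its elements $s$ with $s+|u|<n$ by the letter $a_{s+|u|+1}$, preserving their order. The sublists with at least two elements are the lists of the repeats of the form $ua$. Each element of each list is handled once, so the time is $O(\rho)$.

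We number the repeats and record, for every $s$, the array of numbers of the repeats that start at $s$, indexed by length. In constant time, we can then test whether $w[s,t]$ is a repeat, find its number, and test whether a given repeat starts at a given position. The at most two lean steps along a given transition are therefore found in constant time.

A memory is represented by $k$ integers below $3\rho$, so it can serve as an index into an array of size $O(\rho^k)$. For each full memory over $D$, we obtain the sorted list of positions of its events by merging $2k$ sorted lists of starts and ends. By Lemma~\ref{lem:events}(a), this takes time $O(\rho^k)$ altogether.

\paragraph{Registers with matrix offsets.}
For $s\leq t$, the \emph{offset} $M_{s,t}$ is the Boolean $Q\times Q$ matrix with $M_{s,t}(p,q)=1$ iff some path from $p$ to $q$ uses only $\epsilon$ and letters and spells $w[s,t]$. Cutting and joining paths gives
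\begin{equation}
\label{eq:compose}
M_{s,t}=M_{s,z}\cdot M_{z,t}\qquad\text{for }s\leq z\leq t.
\end{equation}
A \emph{register} consists of one offset and a list of \emph{entries}, each with a full memory $\mu$ and a set $S\subseteq Q$. If the offset is $M$, the entry stands for the memory $\mu$ in the states $S\cdot M$. This is the counterpart of an offset-list~\cite{oopsla,hstv}, in which a stored number $i$ stands for $i$ plus the offset. To \emph{flush} a register is to compute $S\cdot M$ for all its entries.

We use only $O(n\log n)$ registers. For $1\leq z\leq n$, let $\pw(z)$ be the largest power of two that divides $z$. There is a register $\Lreg(s,z)$ with offset $M_{s,z}$ whenever $z-\pw(z)\leq s<z$. There is a register $\Rreg(z,t)$ with offset $M_{z,t}$ whenever $z\leq t<z+\pw(z)$ and $t\leq n$. Their number is at most $2\sum_z\pw(z)=O(n\log n)$.

For positions $s<t$, let $j$ be the highest bit in which they differ, and let $\cut(s,t)$ be $t$ with all bits below $j$ cleared. For $z=\cut(s,t)$, we have $\pw(z)=2^j$ and $z-2^j\leq s<z\leq t<z+2^j$. Hence both $\Lreg(s,z)$ and $\Rreg(z,t)$ exist. A table of highest bits, of size $O(n)$, gives $z$ in constant time.

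Each offset is computed in time $O(m^2)$. The matrix $M_{z,z}$ is the $\epsilon$-closure. A row of $M_{z,t+1}$ arises from the same row of $M_{z,t}$ by following the $a_{t+1}$-transitions and then the $\epsilon$-transitions, in time $O(m)$. A column of $M_{s-1,z}$ arises from the same column of $M_{s,z}$ by following the $a_s$-transitions and then the $\epsilon$-transitions backwards.

\paragraph{The sweep.}
The algorithm keeps a worklist $W_t$ of configurations for each position $t$. At the start, $W_0$ contains the initial configurations, and the other worklists and all registers are empty. For $t=0,\ldots,n$, \emph{round $t$} has four phases.
\begin{enumerate}
\item Flush every register $\Rreg(z,t)$. For each entry $(\mu,S)$ and each $q\in S\cdot M_{z,t}$, add $(q,\mu,t)$ to $W_t$.
\item While $W_t$ is not empty, remove a configuration from it. If it is not yet marked, \emph{mark} it and follow every lean step from it, except letter steps when its memory is full. Add each target to the worklist of its position.
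\item For each full memory $\mu$ of a configuration marked in this round, let $S$ be the set of all $q$ with $(q,\mu,t)$ marked. If $\mu$ has an event after $t$, let $t'$ be the position of the first one, and add the entry $(\mu,S)$ with \emph{destination} $t'$ to $\Lreg(t,\cut(t,t'))$.
\item Flush every register $\Lreg(t,z)$. For each entry $(\mu,S)$ with destination $t'$, add the entry $(\mu,S\cdot M_{t,z})$ to $\Rreg(z,t')$.
\end{enumerate}
The algorithm accepts iff it marks $(q_f,\mu_\bot,n)$.

\begin{example}
Let $R=((a|b)^*)_x\,c^*\,\rf x$ and $w=abccccab$. The full memory $\mu=\{x\mapsto ab\}$ has events at $0$, $2$, $6$, and $8$. It first appears in round~2, when the group closes, and Phase~2 marks it with the set $S$ of states that are then reached by $\epsilon$-transitions. Its next event is at $6$, and $\cut(2,6)=4$. The entry $(\mu,S)$ passes through $\Lreg(2,4)$ into $\Rreg(4,6)$, and rounds 3 to 5 do not touch it. In round~6, it returns with the states $S\cdot M_{2,6}$. One of them enables $\rfr(x)$, which releases $x$ and leads to $(q_f,\mu_\bot,8)$. \qed
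\end{example}

The following lemma is proved in Appendix~\ref{app:sweep}. Since $(\mu_\bot,n)$ is an event, Lemmas~\ref{lem:lean} and~\ref{lem:sweep} show that the algorithm is correct.

\begin{lemma}
\label{lem:sweep}
The sweep marks exactly the reachable configurations that are at events.
\end{lemma}

\paragraph{Overall complexity of the simulation.}
Indexing takes time $O(\rho^k)$, and the offsets take $O(m^2n\log n)$. Marks are kept in an array, indexed by a state and a memory, that stores the last round of marking. It is initialised in time $O(m\rho^k)$.

We charge the work of the sweep to events, using Lemma~\ref{lem:sweep}. For one event, Phase~2 marks each state at most once and so follows $O(|\Delta|)=O(m)$ steps. Phase~3 collects $S$ in time $O(m)$ and creates at most one entry. It finds $t'$ by advancing a pointer in the event list of $\mu$, at a total cost linear in the length of that list. The entry is flushed twice, and it finally causes $O(m)$ insertions into a worklist. Removals from worklists are paid by the insertions. Apart from the products computed in flushes, the sweep thus takes time $O(m\rho^k+n\log n)$.

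There are $O(\rho^k)$ entries in total, and each register is flushed once. A register with $r$ entries is flushed by multiplying an $r\times|Q|$ matrix by its offset. Done directly, this costs $O(rm^2)$. If Boolean $m\times m$ matrices can be multiplied in time $O(m^\tau)$, with $\tau\geq2$, then taking $|Q|$ rows at a time costs $O(rm^{\tau-1}+m^\tau)$. Summing over the $O(n\log n)$ registers gives our main result.

\begin{theorem}
\label{thm:main}
For every fixed $k\geq1$, regexes with $k$ variables can be matched deterministically in time
\[
O\bigl(m^2(\rho^k+n\log n)\bigr)\subseteq O(m^2n^{2k}).
\]
If Boolean $m\times m$ matrices can be multiplied in time $O(m^\tau)$, with $\tau\geq2$, then matching also takes time $O(m^{\tau-1}\rho^k+m^\tau n\log n)$.
\end{theorem}

One may take $\tau=2.372$~\cite{alman}, and any better bound on $\tau$ carries over. When $m>n$, we can instead follow all letter steps in Phase~2 and use no registers. This is the standard search. It spends $O(m)$ on each of the $O(n\rho^k)$ admissible pairs.

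\begin{corollary}
\label{cor:min}
Regexes with $k$ variables can be matched in time $O(m\cdot\min(m,n)\cdot n^{2k})$ without fast matrix multiplication.
\end{corollary}

\section{Lower Bounds}
\label{sec:lower}

The $2k$-\emph{Orthogonal Vectors} problem asks whether one vector can be chosen from each of $2k$ given sets of $N$ Boolean vectors of dimension $d$ so that their coordinatewise product is zero. The moderate-dimension conjecture states that this cannot be decided in time $N^{2k-\delta}\poly(d)$ for any $\delta>0$.\footnote{The conjecture used to be derived from the Strong Exponential Time Hypothesis, whose refutation was announced in October 2026. That refutation is not known to give faster algorithms for Orthogonal Vectors; see the account in~\cite{chukhin}.} Under this conjecture, no algorithm matches regexes with $k$ groups in time $\poly(m)\,n^{2k-\delta}$, for any $k\geq1$ and $\delta>0$~\cite{nnt}. Theorem~\ref{thm:main} thus attains the least exponent of $n$ compatible with a polynomial dependence on $m$.

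It remains to ask whether the second factor $m$ is needed. The \emph{Combinatorial Clique Hypothesis}~\cite{abv,bgl} states that, for all $K\geq3$ and $\delta>0$, no combinatorial algorithm detects a $K$-clique in a graph with $V$ vertices in time $O(V^{K-\delta})$. As usual, \emph{combinatorial} is an informal term for algorithms that avoid fast matrix multiplication. The formal content of our bound is the reduction of Lemma~\ref{lem:reduction}.

Fix integers $c,d\geq1$, and let $e=\min(c,d)$ and $K=2kc+d+e$. Our regex stores $2kc$ vertices of a clique in its variables. It chooses $d$ more by one large union and $e$ more by another.

Let $G$ be a simple graph with vertex set $\Gamma$ of size $V$. We use the vertices as letters, along with $\$$, $\#$, $\vdash$, $\diamond$, and $\flat$. Inside a regex, a set of letters denotes their union, $\bigcup$ denotes a union of regexes, and $S^i$ is $S$ written $i$ times. An empty union denotes $\flat$, which will not occur in the text. For a set $P$ of vertices, $N(P)$ is the set of vertices adjacent to all members of $P$.

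\paragraph{Storing vertices in variables.}
Let $H$ be the concatenation of all words of $\Gamma^c$. A \emph{block} is the word $B=H\,\$\,H\,\#$. With $F=(\Gamma^c)^*$, the regex
\[
C_x=F\,\Gamma^c\,(F\,\$\,F)_x\,\Gamma^c\,F\,\#
\]
reads one block and captures a factor around its $\$$. The $c$ letters just before this factor are the \emph{left tuple} of $x$, and the $c$ letters just after it are its \emph{right tuple}. Their places form $2c$ \emph{slots} of $x$. Let $Z$ be the set of all $2kc$ slots. For a slot $\sigma$ and a set $U\subseteq\Gamma$, we define the test
\[
T(\sigma,U)=
\begin{cases}
\Gamma^*\,U\,\Gamma^{c-r}\,\rf x\,\Gamma^*\,\# & \text{if $\sigma$ is place $r$ of the left tuple of $x$,}\\
\Gamma^*\,\rf x\,\Gamma^{r-1}\,U\,\Gamma^*\,\# & \text{if $\sigma$ is place $r$ of the right tuple of $x$.}
\end{cases}
\]
It reads one block and checks that the vertex in $\sigma$ belongs to $U$. From tests we build two concatenations:
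\[
\Cl(Z)=\prod_{\{\sigma,\sigma'\}\subseteq Z,\ \sigma\neq\sigma'}\ \bigcup_{v\in\Gamma}T(\sigma,\{v\})\,T(\sigma',N(\{v\})),
\qquad
J(P)=\prod_{\sigma\in Z}T(\sigma,N(P)).
\]
The first checks that the stored vertices form a clique. The second checks that all of them are adjacent to all of $P$.

\paragraph{Choosing vertices by unions.}
Let $\mathcal K_i$ be the set of $i$-cliques of $G$, each written as a word in a fixed order of vertices. Let $\Theta=\Gamma\cup\{{\vdash},{\diamond}\}$ and $h=2kc$. The text is
\[
w=B^{k+h^2}\,Y\,B^{h},\qquad\text{where}\quad Y=\Bigl(\prod_{P'\in\mathcal K_e}{\vdash}\,P'\,{\diamond}\,P'\Bigr)\,\#,
\]
and the regex is
\[
R=\Bigl(\prod_{x\in X}C_x\Bigr)\,\Cl(Z)\,
\Bigl(\bigcup_{P\in\mathcal K_d}J(P)\,\Theta^*\,{\vdash}\,N(P)^e\Bigr)\,{\diamond}\,
\Bigl(\bigcup_{P'\in\mathcal K_e}P'\,\Theta^*\,\#\,J(P')\Bigr).
\]
The word $Y$ lists every $e$-clique twice. The first large union checks one copy against its own choice $P$, and the second takes over the same clique from the other copy. Finally, we encode all letters in binary. The next two statements are proved in Appendix~\ref{app:lower}.

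\begin{lemma}
\label{lem:reduction}
For fixed $k,c,d\geq1$, one can compute from $G$, in time $O((V^c+V^{d+1})\log V)$, a binary text $w$ and a regex $R$ with $k$ groups such that $V^c\leq|w|=O(V^c\log V)$, $|R|=O(V^{d+1}\log V)$, and $w\in L(R)$ iff $G$ has a $K$-clique.
\end{lemma}

\begin{theorem}
\label{thm:lower}
Let $k\geq1$ and $\gamma,\delta>0$. Under the Combinatorial Clique Hypothesis, no combinatorial algorithm matches regexes with $k$ groups over a binary alphabet in time $O(n^{2k+\gamma+\min(\gamma,1)-\delta})$ on all instances with $m\leq n^\gamma$.
\end{theorem}

Corollary~\ref{cor:min} is therefore tight for every polynomial relation between $m$ and $n$. Taking $\gamma=1$ excludes combinatorial time $O(m^{2-\delta}n^{2k})$. For $k=1$, this means that the linear dependence on $m$ achieved in~\cite{bgj} does not extend to references under unions. The second bound of Theorem~\ref{thm:main} shows that the word \emph{combinatorial} cannot be dropped.

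\paragraph{Self-references.}
The syntax of~\cite{ku} allows $\rf x$ inside a group of $x$, where it reads the word stored by the last completed group of $x$. A variable then carries its old value and the start of its new one at the same time. This extra position can be exploited, so that for $k\geq2$ the exponent $2k$ is out of reach of combinatorial algorithms. The proof is in Appendix~\ref{app:self}.

\begin{theorem}
\label{thm:self}
Let $k\geq2$ and $\delta>0$. Under the Combinatorial Clique Hypothesis, no combinatorial algorithm matches regexes with $k$ variables and self-references in time $\poly(m)\,n^{3k-1-\delta}$.
\end{theorem}

\section{Practical Considerations}

Our results are theoretical, and we have not implemented the algorithm. Two remarks indicate what to expect from it.

First, the worst case needs long repeats. If no repeat is longer than $\ell$, then $\rho\leq(n+1)(\ell+1)$. For bounded $\ell$, the exponent of $n$ in Theorem~\ref{thm:main} thus drops from $2k$ to $k$, up to a logarithmic factor. Suppose that the text is uniformly random and $|\Sigma|\geq2$. Two given factors of length $\ell$ with different starts are equal with probability $|\Sigma|^{-\ell}$, since each letter of the later one must equal a letter drawn before it. For $\ell=\lceil(2k+2)\log_2(n+1)\rceil$, a union bound shows that a repeat of length $\ell$ exists with probability at most $(n+1)^{-2k}$. Such texts contribute $O(m^2)$ to the expectation, so the expected time is $O(m^2(n\log n)^k)$ for every regex.

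Second, the algorithm needs space $O(m\rho^k+m^2n\log n)$. This is much more than the space used by the specialised algorithms of~\cite{nt,bgj}, and it is likely to be the limiting factor on repetitive texts.

\section{Conclusions}

We have obtained a matching algorithm for backreferences, reminiscent of register sharing and postponed updates in counting~\cite{hstv}, with running time $O(m^2n^{2k})$. Its exponent of $n$ is optimal under the Orthogonal Vectors Conjecture. Together with the standard algorithm, it is optimal in both $m$ and $n$ among combinatorial algorithms, under the Combinatorial Clique Hypothesis.

The lower bounds for the standard syntax let the regex grow with the text. They leave open whether several variables can be matched with an exponent below $2k$ at the price of an exponential dependence on $m$. The exact exponent in the presence of self-references and the best achievable space also remain to be determined.

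\appendix

\section{Proof of Lemma~\ref{lem:lean}}
\label{app:lean}

($\Leftarrow$) Take a lean run that ends in $(q_f,\mu_\bot,n)$. We follow the same transitions from $(q_0,\nu_0,0)$ by ordinary steps. We show by induction that this is possible, that the positions agree, and that the lean memory $\mu$ and the ordinary memory $\nu$ satisfy $\mu(x)\in\{\bot,\nu(x)\}$ for all $x$.

This holds initially, and steps labelled by $\epsilon$ or a letter change neither memory. After $\opn(x)$ at position $t$, we have $\nu(x)=t$ and $\mu(x)\in\{\bot,t\}$. Before $\cls(x)$, the value $\nu(x)$ is a position $s$ by Property~2 of Section~\ref{sec:ma}, and $\mu(x)\in\{\bot,s\}$. Afterwards, $\nu(x)=w[s,t]$ and $\mu(x)\in\{\bot,w[s,t]\}$. Before $\rfr(x)$, the value $\mu(x)$ is a word and so equals $\nu(x)$. The ordinary step is thus enabled and reads the same word, and $\mu(x)$ is kept or becomes $\bot$. The ordinary run ends in state $q_f$ at position $n$, so $w\in L(R)$.

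($\Rightarrow$) Take an accepting run with configurations $(p_i,\nu_i,t_i)$, $0\leq i\leq N$. Call $x$ \emph{needed at $i$} if some step after configuration $i$ is labelled $\opn(x)$ or $\rfr(x)$ and the first such step is labelled $\rfr(x)$. Let $\mu_i(x)=\nu_i(x)$ if $x$ is needed at $i$, and $\mu_i(x)=\bot$ otherwise. Then $(p_0,\mu_0,t_0)$ is initial and $\mu_N=\mu_\bot$. We show that the configurations $(p_i,\mu_i,t_i)$ form a lean run.

We first check that $(\mu_i,t_i)$ is admissible. Let $x$ be needed at $i$. Suppose that $\nu_i(x)$ is a word $u$. If $u=\epsilon$, it is a repeat. Otherwise, $u=w[s,t]$ was stored by an earlier $\cls(x)$, with $s<t\leq t_i$. No $\opn(x)$ precedes the next $\rfr(x)$, and so, by Property~2, no $\cls(x)$ does either. That reference thus reads $u$ from a position at least $t_i>s$, and $u$ is a repeat.

Suppose instead that $\nu_i(x)$ is a position $s$. By Property~2, a $\cls(x)$ at some position $t\geq t_i$ precedes the next $\rfr(x)$. The variable is needed right after this step, so $w[s,t]$ is a repeat by the previous case. Its prefix $w[s,t_i]$ is then a repeat too.

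It remains to check the steps. A step whose label does not mention $x$ changes neither the value of $x$ nor whether $x$ is needed. Before $\opn(x)$, the variable is not needed, so its lean value is $\bot$. Afterwards, the lean value is the current position or $\bot$. Across $\cls(x)$, the variable is needed on both sides or on neither. Its lean value accordingly changes from $s$ to $w[s,t]$ or stays $\bot$. Before $\rfr(x)$, the variable is needed, so its lean value is the word being read. Afterwards, the lean value is that word or $\bot$. All of these are lean steps. \qed

\section{Proof of Lemma~\ref{lem:sweep}}
\label{app:sweep}

Consider an entry $(\mu,S)$ created in Phase~3 of round $t$, with destination $t'>t$ and $z=\cut(t,t')$. It moves to $\Rreg(z,t')$ in round $t$, and this register is flushed in round $t'$. By~(\ref{eq:compose}), its effect is
\begin{equation}
\label{eq:effect}
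\text{to add $(q,\mu,t')$ to $W_{t'}$ for exactly the states $q\in S\cdot M_{t,t'}$.}
\end{equation}
Positions never decrease along steps, so nothing is added to $W_t$ after Phase~2 of round $t$. A configuration is therefore marked iff it is ever added to a worklist.

\emph{Marked configurations are reachable and at events.} We use induction on the order of insertions. The claim holds for initial configurations by Lemma~\ref{lem:events}(b).

Phase~2 adds the target of a lean step from a marked configuration, and this target is reachable. An $\epsilon$-step keeps the memory and the position, so its target is at an event. A letter step is followed only if the memory is not full, and then its target is at an event by definition. The other labels are covered by Lemma~\ref{lem:events}(b).

Phase~1 adds $(q,\mu,t')$ as in~(\ref{eq:effect}), where $(\mu,t')$ is an event by the choice of $t'$. For some marked $(p,\mu,t)$, a path from $p$ to $q$ uses only $\epsilon$ and letters and spells $w[t,t']$. Since $\mu$ is full, its admissibility does not depend on the position. The path thus gives lean steps from $(p,\mu,t)$ to $(q,\mu,t')$.

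\emph{Reachable configurations at events are marked.} Let $\alpha_0,\ldots,\alpha_i$ be the configurations of a lean run, with $\alpha_i$ at an event. We use induction on $i$. The configuration $\alpha_0$ is put into $W_0$. For $i>0$, let $j<i$ be the largest index such that $\alpha_j$ is at an event. It exists by Lemma~\ref{lem:events}(b), and $\alpha_j$ is marked by the induction hypothesis. If $j=i-1$ and the last step is not a letter step with a full memory, then Phase~2 adds $\alpha_i$ to a worklist.

Otherwise, we claim that all steps from $\alpha_j$ to $\alpha_i$ are labelled by $\epsilon$ or letters, that the first is a letter step, and that their common memory $\mu$ is full. For $j=i-1$, this is the case assumption. For $j<i-1$, each of these steps has an end that is not at an event, so Lemma~\ref{lem:events}(b) excludes the other labels. Since $\alpha_{j+1}$ is not at an event, $\mu$ is full. For the same reason, the first step is not an $\epsilon$-step.

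Write $\alpha_j=(p,\mu,t)$ and $\alpha_i=(q,\mu,t')$. Then $t<t'$ and $M_{t,t'}(p,q)=1$. Every position strictly between $t$ and $t'$ is the position of one of $\alpha_{j+1},\ldots,\alpha_{i-1}$, so $\mu$ has no event there. Hence $t'$ is the position of the first event of $\mu$ after $t$. Round $t$ creates an entry $(\mu,S)$ with $p\in S$ and destination $t'$, and by~(\ref{eq:effect}), $\alpha_i$ is marked. \qed

\section{Proofs of Lemma~\ref{lem:reduction} and Theorem~\ref{thm:lower}}
\label{app:lower}

\begin{proof}[of Lemma~\ref{lem:reduction}]
We first work over the large alphabet. Started at the beginning of a block, $C_x$ reads exactly that block. It stores a word $y\,\$\,y'$, where $y$ is a proper suffix and $y'$ a proper prefix of $H$, both of lengths divisible by $c$. Every such choice is possible. As $H$ lists all of $\Gamma^c$, every pair of words from $\Gamma^c$ can become the left and right tuple of $x$.

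The letter $\$$ occurs once in $B$, so the stored word has exactly one occurrence in $B$. It does not contain $\#$. A test $T(\sigma,U)$ started at the beginning of a block must therefore read exactly that block, with $\rf x$ on this occurrence. It succeeds iff the vertex $v_\sigma$ in slot $\sigma$ belongs to $U$.

It follows that the regexes $C_x$ read the first $k$ blocks and choose the vertices $v_\sigma$, $\sigma\in Z$, arbitrarily. Then $\Cl(Z)$ reads $h(h-1)$ blocks and succeeds iff these vertices are pairwise adjacent. Next, the first large union chooses $P\in\mathcal K_d$. Its part $J(P)$ reads $h$ blocks and succeeds iff all $v_\sigma$ lie in $N(P)$. At this point, $k+h^2$ blocks have been read, and the run is at the beginning of $Y$.

Since $\#\notin\Theta$, the part $\Theta^*\,{\vdash}\,N(P)^e\,{\diamond}$ ends inside $Y$. It can end exactly after the $\diamond$ of those items ${\vdash}\,P'\,{\diamond}\,P'$ with $P'\subseteq N(P)$. The second union must then choose the same $P'$, because it begins by reading the $e$ letters of its clique. It skips the rest of $Y$, and $J(P')$ reads the last $h$ blocks. This succeeds iff all $v_\sigma$ lie in $N(P')$.

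Thus $w\in L(R)$ iff there are $h$ pairwise adjacent vertices, a $d$-clique, and an $e$-clique such that vertices from different parts are adjacent. As $G$ has no loops, these vertices are all distinct and form a $K$-clique. Conversely, every $K$-clique splits into three such parts.

The word $B$ has length $\Theta(V^c)$, and $Y$ has length $O(V^e)\subseteq O(V^c)$. Each $C_x$, each test, and each $J(P)$ has length $O(V)$. Hence $\Cl(Z)$ has length $O(V^2)$, and the large unions have lengths $O(V^{d+1})$ and $O(V^{e+1})\subseteq O(V^{d+1})$. Enumerating the cliques and their sets $N(P)$ takes time $O(V^{d+1})$.

Finally, we replace the letters in $w$ and $R$ by distinct binary words of one common length $O(\log V)$. By induction along a run, every encoded letter and every reference of the new regex is matched against whole code words of the new text. The answer is thus unchanged, and both lengths grow by a factor $O(\log V)$. \qed
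\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Suppose that such an algorithm exists. We may assume $\delta\leq1$. Choose an integer $c$ with $\gamma c\geq3$ and $\delta c\geq7$, let $d=\lfloor\gamma c\rfloor-2\geq1$, and apply Lemma~\ref{lem:reduction}. For large $V$, we have $m=O(V^{\gamma c-1}\log V)\leq V^{\gamma c}\leq n^\gamma$, so the algorithm applies.

From $d\geq\gamma c-3$ and $e\geq c\min(\gamma,1)-3$, we get
\[
c\,(2k+\gamma+\min(\gamma,1)-\delta)\leq K+6-\delta c\leq K-1.
\]
Since $n=O(V^c\log V)$, the algorithm runs in time $V^{K-1}(\log V)^{O(1)}$. The reduction fits into the same bound, as $c\leq K-1$ and $d+1\leq K-1$. Hence $K$-cliques are detected combinatorially in time $O(V^{K-1/2})$, contrary to the hypothesis. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:self}}
\label{app:self}

We reuse $B$, $C_x$, $T$, $Z$, and $\Cl$ from Section~\ref{sec:lower} and detect a clique of size $(3k-1)c$. Name the variables $x_1,\ldots,x_{k-1},y$, and define
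\[
E_k=C_y\,\Cl(Z),\qquad
E_i=C_y\,\Cl(Z)\,\Gamma^*\,\bigl(\,\rf y\,\Gamma^*\,\#\,E_{i+1}\bigr)_{x_i}\quad(1\leq i<k).
\]
The regex is $R=C_{x_1}\cdots C_{x_{k-1}}\,E_1\,\Cl'$. Here $\Cl'$ is built like $\Cl(Z)$, but only on the slots of $y$ and the left slots of $x_1,\ldots,x_{k-1}$. For place $r$ of the left tuple of $x_i$, it uses the modified test $\Gamma^*\,U\,\Gamma^{c-r}\,\rf{x_i}$.

Consider a run on a sequence of blocks. The groups of the $x_i$ inside $E_1$ all close at the very end of $E_1$. All tests inside $E_1$ therefore see the values stored by $C_{x_1},\ldots,C_{x_{k-1}}$. Let $A$ be the list of the $2(k-1)c$ vertices in their slots. Let $\ell_i$ and $r_i$ be the left and right tuple of the $i$-th capture of $y$, for $1\leq i\leq k$. The $i$-th copy of $\Cl(Z)$ checks that $A$, $\ell_i$, and $r_i$ together form a clique.

For $i<k$, the new group of $x_i$ opens where the $i$-th value of $y$ starts in a block, that is, right after $\ell_i$. It captures the rest of that block and $g_i$ further blocks, where $g_i$ depends only on $k$, $c$, and $i$. The new value of $x_i$ thus begins with vertices followed by $\$$. A modified test reads only vertices before its reference, so it must align this $\$$ with the $\$$ of the block in which it starts. It reads exactly $g_i+1$ blocks and succeeds iff the $r$-th vertex of $\ell_i$ lies in $U$. Hence $\Cl'$ checks that $\ell_1,\ldots,\ell_k$ and $r_k$ together form a clique.

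Every complete run of $R$ reads the same number $g$ of blocks, and $g$ depends only on $k$ and $c$. We let $w=B^g$. If $w\in L(R)$, then the vertices of $A,\ell_1,\ldots,\ell_k,r_k$ are pairwise adjacent, and there are $2(k-1)c+kc+c=(3k-1)c$ of them. Conversely, we can split any clique of this size into $A,\ell_1,\ldots,\ell_k,r_k$ and choose $r_i=r_k$ for all $i$. Then all tests succeed.

After binary encoding, $m=O(V^2\log V)$ and $n=O(V^c\log V)$, and the instance is built in time linear in $m+n$. Suppose that a combinatorial algorithm runs in time $O(m^an^{3k-1-\delta})$, where we may assume $\delta\leq1$. Choose $c$ with $\delta c\geq2a+1$. Then cliques of size $K=(3k-1)c$ are detected combinatorially in time $V^{K-1}(\log V)^{O(1)}$, contrary to the hypothesis. \qed

\end{document}
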